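\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\uin}{u_{\mathrm{in}}}

\begin{document}

\title[A short proof of dissipation anomaly]{A short proof of total and absolutely continuous dissipation anomaly in forced fluid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov (2023) found a family of smooth solutions of the 3D Navier--Stokes equations, with forces converging in $C^\alpha$ for all $\alpha<1$, that displays total, partial, absolutely continuous, or no dissipation anomaly along different sequences of viscosities. His argument rests on the quasi-self-similar mixer of Alberti, Crippa, and Mazzucato. We give a short self-contained proof of this theorem using only shear flows. The energy is sent to high frequencies by sine shears, while the force removes the small part left on low modes. It is then dissipated in thin strips, at times that can be chosen freely. The same proof shows that every nonincreasing energy profile after the blow-up time occurs in the limit of vanishing viscosity.
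\end{abstract}

\maketitle

\section{Introduction}

According to Kolmogorov \cite{Kol41}, the rate at which a turbulent fluid dissipates energy stays of order one as the viscosity tends to zero. Onsager \cite{Ons49} proposed the inviscid counterpart of this law: rough solutions of the Euler equations may lose energy. The first phenomenon is called dissipation anomaly, and the second anomalous dissipation.

Bru\`e and De Lellis \cite{BDL23} produced dissipation anomaly for the 3D Navier--Stokes equations with H\"older continuous forces. Cheskidov \cite[Theorem~2.1]{Che23} then showed that viscosity can dissipate any fraction of the energy, suddenly or gradually, while the limiting Euler solution stays the same. The purpose of this note is to prove his theorem (Theorem~\ref{thm:main} below) by elementary means. We obtain all of its scenarios from one statement, Theorem~\ref{thm:profile}, in which the limiting energy is prescribed.

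\subsection{Dissipation anomaly on a finite time interval}

We work on $[0,2]\times\TT^3$ with smooth solutions of
\begin{equation}\label{eq:NSE}\tag{NSE}
\p_t u^\nu+(u^\nu\cdot\nabla)u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\qquad \nabla\cdot u^\nu=0,\qquad u^\nu(0)=\uin .
\end{equation}
Denoting the $L^2$ norm by $\|\cdot\|$, we have the energy equality
\begin{equation}\label{eq:EE}
\|u^\nu(t)\|^2+2\nu\int_0^t\|\nabla u^\nu\|^2\,dt'=\|\uin\|^2+2\int_0^t(f^\nu,u^\nu)\,dt'.
\end{equation}
For a sequence $\nu_j\to0$ we write, whenever the limits exist,
\[
E(t)=\lim_{j\to\infty}\|u^{\nu_j}(t)\|^2,\qquad D(t)=\lim_{j\to\infty}2\nu_j\int_0^t\|\nabla u^{\nu_j}\|^2\,dt'.
\]
Dissipation anomaly on $[0,t]$ means that $D(t)>0$. Anomalous dissipation for an Euler solution $u$ with force $f$ means that $\|u(t)\|^2<\|\uin\|^2+2\int_0^t(f,u)\,dt'$.

As in \cite{BDL23,Che23}, our solutions do not depend on $x_3$, so the third component is a scalar advected by the first two. The proof in \cite{Che23} has two parts. It imports from \cite{ACM19} a smooth flow that mixes the scalar perfectly and keeps it at a single length scale. It then treats several ranges of viscosity in turn, joins them by continuity in $\nu$, and obtains a continuous $E$ by compactness. We replace both parts.

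\medskip\noindent
{\bf Before $t=1$: sine shears and removal of low modes.}
For a suitable phase, a sine shear of large slope contracts a negative Sobolev norm of any scalar that has no low modes. The shear creates new low modes, but they are so small in $C^1$ that the force can remove them. Iterating gives perfect mixing with no geometric construction.

\medskip\noindent
{\bf After $t=1$: dissipation strip by strip.}
We stop the cascade one shear before viscosity becomes effective and cut the torus into thin strips of equal energy. A shear can be localized to a strip and remain a shear. Applying the missing shear to one strip dissipates the energy of that strip and leaves the others unchanged. Thus $E(t)$ is the proportion of strips that have not been sheared by time $t$.

\medskip
Apart from the smooth solvability of linear parabolic equations, the only fact we quote is the classical bound $|J_0(r)|\le C|r|^{-1/2}$ for the Bessel function $J_0$; see \cite[Chapter~VII]{Wat44}.

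\subsection{Previous results}

\subsubsection{Dissipation anomaly}
Alternating shears were used to dissipate a passive scalar by Drivas, Elgindi, Iyer, and Jeong \cite{DEIJ22}, and later in \cite{CCS23,EL23,LLT26}. For the forced Navier--Stokes equations they appear in \cite{BCCDS22} and in the recent work of Li \cite{Li26}, who obtains a positive lower bound on the dissipation with forces converging in every $C^\alpha$, $\alpha<1$. Theorem~\ref{thm:main} asks for more, since all of the energy has to leave the low modes. Total dissipation was also obtained by Hess-Childs and Rowan \cite{HCR25} for passive scalars, and by Cheskidov and Peng \cite{CP25}, who rescale the mixer of \cite{ACM19} to reach Onsager-critical regularity. Johansson and Sorella \cite{JS23} found a dissipation measure with a nontrivial absolutely continuous part in four dimensions.

We borrow three devices from this literature. They are the $2+\frac12$ dimensional ansatz with a cascade truncated at a level depending on $\nu$ \cite{BDL23}, the energy comparison of viscous and inviscid scalars \cite{DEIJ22}, and the pause after fast stirring during which the heat equation acts alone \cite{CCS23,Che23}.

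\subsubsection{Mixing by sine shears}
Alternating sine shears with random phases were introduced by Pierrehumbert \cite{Pie94} and shown to mix exponentially in \cite{BCZG22}. It is well known that averaging over the phases gives a closed equation for the second moments of the scalar; see for instance \cite{HV05}. Bedrossian, Flynn, and Punshon-Smith \cite{BFPS24} proved that a class of random maps contracts a negative Sobolev norm on average, up to a lower order term. Closest to our Lemma~\ref{l:shear} is the work of Blumenthal and Cooperman \cite[Section~2]{BC26}, who derive decay of negative norms for Pierrehumbert's model from the phase-averaged distribution of Fourier mass. That lemma is a one-step estimate of this known type, and we prove it in full. To our knowledge, the new points here are the removal of low modes by the force and the dissipation by strips.

\section{Main results}

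The following is \cite[Theorem~2.1]{Che23}.

\begin{theorem}\label{thm:main}
There exist a smooth $\uin$ with $\|\uin\|=1$, a countable family $\{u^\nu\}$ of smooth solutions of \eqref{eq:NSE} on $[0,2]$, and a weak solution $u\in C_w([0,2];L^2)$ of the Euler equations with a force $f$ and with $u(0)=\uin$, such that $u$ is smooth on $[0,1)\cup(1,2]$,
\begin{equation}\label{eq:limit}
\int_0^1(f,u)\,dt=0,\qquad \lim_{t\to1-}\|u(t)\|=1,\qquad u(t)=0\quad\text{for }t\in[1,2],
\end{equation}
and, as $\nu\to0$,
\begin{equation}\label{eq:conv}
f^\nu\to f\ \text{ in }C([0,2];C^\alpha)\quad\forall\alpha\in(0,1),\qquad
u^\nu\to u\ \text{ in }C([0,t];L^2)\quad\forall t\in[0,1).
\end{equation}
The family contains the following sequences. Along each of them, $u^{\nu_j}\to u$ in $C_w([0,2];L^2)$ and $E(t)=\|u(t)\|^2$ for $t<1$.

\smallskip\noindent
{\bf First subfamily.} For every $e\in[0,1]$ there is a sequence with
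\[
D(1)=e,\quad E(1)=1-e,\qquad\text{and}\qquad D(t)=1,\quad E(t)=0\quad\text{for }t\in(1,2].
\]

\noindent
{\bf Second subfamily.} For every $e\in[0,1)$ there is a sequence for which $E$ is positive and absolutely continuous on $[0,2]$, decreasing on $[1,2]$ (strictly if $e>0$), and
\[
E(1)=1,\qquad E(2)=1-e,\qquad D(2)=e.
\]
In particular, $u^{\nu_j}(t)$ fails to converge strongly in $L^2$ at every $t\in[1,2]$, and the case $e=0$ gives anomalous dissipation without dissipation anomaly.
\end{theorem}

\begin{remark}
The statement in \cite{Che23} writes $\|u(1)\|$ for the left limit in \eqref{eq:limit}. It also lists $E(1)=0$ for the first subfamily. The value $E(1)=1-e$ is forced by \eqref{eq:EE}, and is the one given in the introduction of that paper.
\end{remark}

We deduce Theorem~\ref{thm:main} from a stronger result.

\begin{theorem}\label{thm:profile}
There exist $\uin$, $\{u^\nu\}$, $u$, and $f$ as in the first sentence of Theorem~\ref{thm:main}, with the following additional properties. We have $\|u(t)\|\ge1$ for $t<1$, and the whole family converges to $u$ in $C_w([0,2];L^2)$. For every nonincreasing function $\cE:[1,2]\to[0,1]$, the family contains a sequence with
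\[
E(t)=\cE(t),\qquad D(t)=1-\cE(t)
\]
at $t=1$, at $t=2$, and at every point of continuity of $\cE$.
\end{theorem}

\begin{remark}
The profile $\cE(t)=2-t$ gives a dissipation anomaly that is both total and absolutely continuous. This is the endpoint $e=1$ excluded from the second subfamily. A Cantor function gives a singular continuous dissipation measure.
\end{remark}

\begin{remark}
Our solutions differ from those of \cite{Che23} in two respects, neither of which is part of the statement of Theorem~\ref{thm:main}. First, the force has a third component, which is bounded in $C^1$ and tends to zero in $C^1$ as $t\to1$. Second, on $[1,2]$ the forces $f^\nu$ tend to zero but need not vanish. We do not reprove the other theorems of \cite{Che23}.
\end{remark}

\section{Perfect mixing by sine shears}\label{sec:mixing}

We take $\TT=\RR/2\pi\ZZ$ and give each torus measure one. Any other convention is reached by rescaling $x$, $\nu$, and the components of the solutions below. We write $P_{\le L}$ for the projection onto the Fourier modes $|k|\le L$. Constants implicit in $\lesssim$ and $O(\cdot)$ never depend on $t$, $\nu$, or the indices $n,m,j$.

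\subsection{One shear}

For real $z$, the Bessel functions $J_l(z)$ are the real numbers defined by $e^{iz\sin y}=\sum_{l\in\ZZ}J_l(z)e^{ily}$. Parseval's identity gives
\begin{equation}\label{eq:bessel}
\sum_lJ_l(z)^2=1,\qquad \sum_l l^2J_l(z)^2=\frac{z^2}2,\qquad \sum_lJ_l(z)^2e^{ils}=J_0\big(2z\sin\tfrac s2\big).
\end{equation}
Indeed, the last sum is the mean in $y$ of $e^{iz\sin(y+s)}e^{-iz\sin y}=e^{2iz\sin(s/2)\cos(y+s/2)}$.

\begin{lemma}\label{l:bessel}
For all real $\eta$ and $z$ with $|z|\ge1$,
\[
M(z,\eta):=\sum_lJ_l(z)^2\,(1+|\eta+l|)^{-1/4}\le C|z|^{-1/4},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Since $\Gamma(\frac14)\cos\frac\pi8\ge1$, for every real $\xi$ we have
\[
(1+|\xi|)^{-1/4}\le\Gamma(\tfrac14)\operatorname{Re}(1-i\xi)^{-1/4}=\int_0^\infty s^{-3/4}e^{-s}\cos(\xi s)\,ds.
\]
Take $\xi=\eta+l$ and sum using \eqref{eq:bessel}. As $|J_0(r)|\lesssim\min\{1,|r|^{-1/2}\}$, we get
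\begin{align*}
M(z,\eta)&\le\int_0^\infty s^{-3/4}e^{-s}\,\big|J_0\big(2z\sin\tfrac s2\big)\big|\,ds\\
&\lesssim\int_0^{1/|z|}s^{-3/4}\,ds+|z|^{-1/2}\int_{1/|z|}^1s^{-5/4}\,ds+|z|^{-1/2}\int_1^\infty\frac{e^{-s}\,ds}{|\sin\frac s2|^{1/2}}\lesssim|z|^{-1/4}.\qedhere
\end{align*}
\end{proof}

For $N\in\NN$ and $i\in\{1,2\}$, we measure the mixing of a scalar $\rho$ in the direction $x_i$ by
\[
Q_{i,N}(\rho)=\sum_{k\in\ZZ^2}(N+|k_i|)^{-1/4}\,|\hat\rho(k)|^2 .
\]
The next lemma says that a shear of slope $A$ turns oscillations in $x_1$ into oscillations in $x_2$ that are about $A$ times faster.

\begin{lemma}\label{l:shear}
There is an absolute constant $C_0\ge1$ with the following property. Let $A\ge1$, $N\in\NN$, and let $\rho\in C^\infty(\TT^2)$ satisfy $P_{\le2A^2N}\rho=0$. Then for some $\omega\in\TT$ the function $\rho_\omega(x)=\rho\big(x_1+\frac AN\sin(Nx_2+\omega),\,x_2\big)$ satisfies
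\[
Q_{2,N}(\rho_\omega)\le C_0A^{-1/4}\,Q_{1,N}(\rho).
\]
The same holds with the two coordinates interchanged.
\end{lemma}

\begin{proof}
We have $\hat\rho_\omega(k)=\sum_le^{il\omega}J_l(Ak_1/N)\,\hat\rho(k_1,k_2-lN)$. By Parseval's identity in $\omega$,
\[
\int_\TT Q_{2,N}(\rho_\omega)\,d\omega=N^{-1/4}\sum_kM(z,\eta)\,|\hat\rho(k)|^2,\qquad z=\frac{Ak_1}N,\quad\eta=\frac{k_2}N .
\]
Since $N(A+|z|)=A(N+|k_1|)$, it is enough to show that $M(z,\eta)\lesssim(A+|z|)^{-1/4}$ whenever $|k|>2A^2N$. If $|z|\ge A$, this follows from Lemma~\ref{l:bessel}. If $|z|<A$, then $|k_1|<N$, and hence $|\eta|\ge A^2$. We split the sum at $|l|=A^2/2$ and use the first two identities in \eqref{eq:bessel}:
\[
M(z,\eta)\le\Big(\frac{A^2}2\Big)^{-1/4}+\frac4{A^4}\cdot\frac{z^2}2\lesssim A^{-1/4}\lesssim(A+|z|)^{-1/4}.\qedhere
\]
\end{proof}

\subsection{The cascade}

Set
\[
N_n=2^{n^3},\qquad\lambda_n=N_n^{50},\qquad A_n=\lambda_{n+1}/\lambda_n .
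\]
The $n$th shear will have frequency $N_n$ and slope $A_n$, and will act on a scalar of frequency roughly $\lambda_n$. Since $\log A_n$ is of order $n^2$,
\begin{equation}\label{eq:scales}
C^n/A_n\to0\quad\text{and}\quad A_n^C/N_n\to0\qquad\text{for every fixed }C>0.
\end{equation}
Given phases $\omega_n$, let $S_n(x)=x+w_n(x)$, where
\[
w_n(x)=\frac{A_n}{N_n}\times\begin{cases}\big(\sin(N_nx_2+\omega_n),\,0\big),&n\text{ even},\\[2pt]\big(0,\,\sin(N_nx_1+\omega_n)\big),&n\text{ odd}.\end{cases}
\]
These maps preserve area. Starting from a function $\rho_{n_0}$, we shear and then discard the low modes:
\begin{equation}\label{eq:iteration}
r_n=P_{\le N_{n+1}^2}(\rho_n\circ S_n),\qquad\rho_{n+1}=\rho_n\circ S_n-r_n,\qquad n\ge n_0.
\end{equation}

\begin{lemma}\label{l:cascade}
One can choose $n_0\ge2$, a smooth real function $\rho_{n_0}$, and the phases $\omega_n$ so that $\|\rho_n\|$ is nonincreasing with limit $1$ and, for all $n\ge n_0$,
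\begin{gather}
\|r_n\|_{C^1}\lesssim2^{-n},\qquad\|\rho_n\|_{L^\infty}\lesssim1,\qquad\|\nabla\rho_n\|\lesssim\lambda_n,\label{eq:upper}\\
\|P_{\le L}(\rho_n\circ S_n)\|^2\lesssim C_0^n\,(L/\lambda_{n+1})^{1/4}\qquad\text{uniformly in }L\ge N_n.\label{eq:low}
\end{gather}
\end{lemma}

\begin{proof}
Let $n_0$ be even and so large that $N_n\ge2A_n^2$ for $n\ge n_0$. Take $\rho_{n_0}=\sqrt2\sin(\lambda_{n_0}x_1)$. Put $i_n=1$ for even $n$ and $i_n=2$ for odd $n$. We choose the phases inductively so that
\begin{equation}\label{eq:induction}
Q_{i_n,N_n}(\rho_n)\le C_0^n\lambda_n^{-1/4}.
\end{equation}
This is clear for $n=n_0$. Suppose it holds for some $n$. By construction $P_{\le N_n^2}\rho_n=0$, so Lemma~\ref{l:shear} provides $\omega_n$ with
\begin{equation}\label{eq:step}
Q_{i_{n+1},N_n}(\rho_n\circ S_n)\le C_0^{n+1}\lambda_{n+1}^{-1/4}.
\end{equation}
Discarding modes and increasing $N$ can only decrease $Q_{i,N}$, so \eqref{eq:induction} holds for $n+1$.

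For $L\ge N$ and any $g$ we have $\|P_{\le L}g\|^2\le(2L)^{1/4}Q_{i,N}(g)$. Hence \eqref{eq:step} implies \eqref{eq:low} with an absolute constant. The case $L=N_{n+1}^2$ reads $\|r_n\|^2\lesssim C_0^nN_{n+1}^{-12}$, and the Cauchy--Schwarz inequality gives
\[
\|r_n\|_{C^1}\le\sum_{|k|\le N_{n+1}^2}(1+|k|)\,|\hat r_n(k)|\lesssim N_{n+1}^4\|r_n\|\lesssim C_0^{n/2}N_{n+1}^{-2}.
\]
The constants here do not depend on $n_0$. So if $n_0$ is large enough, then $\|r_n\|_{C^1}\le2^{-n}$ for all $n\ge n_0$. Summing in \eqref{eq:iteration}, we get $\|\rho_n\|_{L^\infty}\le2$ and $\|\rho_n\|\ge\frac12$.

Finally, $\rho_{n+1}$ is a Fourier projection of $\rho_n\circ S_n$. Therefore $\|\rho_{n+1}\|\le\|\rho_n\|$ and $\|\nabla\rho_{n+1}\|\le(1+A_n)\|\nabla\rho_n\|$. As $\prod_n(1+A_n^{-1})<\infty$, this yields $\|\nabla\rho_n\|\lesssim\lambda_n$. It remains to divide all the $\rho_n$ and $r_n$ by $\lim_n\|\rho_n\|\in[\frac12,1]$.
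\end{proof}

\subsection{The solution of the Euler equations}

Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Let $t_n=1-1/n$. For $n\ge n_0$, we shear during the first half of $[t_n,t_{n+1}]$ and remove $r_n$ during the second half. That is, with $\sigma=2(t-t_n)/(t_{n+1}-t_n)$, we set on this interval
\[
\rho=\rho_n\big(x+\zeta(\sigma)w_n(x)\big)-\zeta(\sigma-1)\,r_n,\qquad v=-\p_t[\zeta(\sigma)]\,w_n,\qquad h=-\p_t[\zeta(\sigma-1)]\,r_n .
\]
On $[0,t_{n_0}]$ we only adjust the amplitude. With $\rho_{\mathrm{in}}=\rho_{n_0}/\|\rho_{n_0}\|$, let
\[
\rho=\rho_{\mathrm{in}}+\zeta(t/t_{n_0})(\rho_{n_0}-\rho_{\mathrm{in}}),\qquad v=0,\qquad h=\p_t\rho .
\]
These functions are smooth on $[0,1)\times\TT^2$, we have $\rho(t_n)=\rho_n$, and
\[
\p_t\rho+v\cdot\nabla\rho=h,\qquad\nabla\cdot v=0,\qquad(v\cdot\nabla)v=0 .
\]
Hence $u=(v,\rho)$ solves the Euler equations on $[0,1)\times\TT^3$ with zero pressure, force $f=(\p_tv,h)$, and initial value $\uin=(0,0,\rho_{\mathrm{in}})$. We extend $u$ and $f$ by zero to $[1,2]$.

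Lemma~\ref{l:cascade} and the orthogonality of $r_n$ and $\rho_{n+1}$ give, on $[t_n,t_{n+1}]$ and for $0\le\beta\le3$,
\begin{equation}\label{eq:stage}
\begin{gathered}
\|\rho_{n+1}\|\le\|\rho\|\le\|\rho_n\|,\qquad\|\nabla\rho\|\lesssim\lambda_{n+1},\qquad\|h\|_{C^1}\lesssim n^22^{-n},\\
\|v\|_{C^\beta}+\|\p_tv\|_{C^\beta}\lesssim n^4A_nN_n^{\beta-1}.
\end{gathered}
\end{equation}
By \eqref{eq:scales}, $v(t)$ and $f(t)$ tend to zero in $C^\alpha$ as $t\to1-$, for every $\alpha<1$. Thus $f\in C([0,2];C^\alpha)$ and $\|u(t)\|\to1$ as $t\to1-$. Also $\|u\|\ge\|\rho\|\ge1$ on $[0,1)$. Integrating $\frac d{dt}\|u\|^2=2(f,u)$ over $[0,1)$ gives $\int_0^1(f,u)\,dt=0$, so \eqref{eq:limit} holds.

For fixed $k$, the coefficient $\hat\rho(t,k)$ vanishes at $t=t_n$ for all large $n$. Its time derivative is at most $|k|\|v\|\|\rho\|+\|h\|$ in modulus, which is bounded. Therefore $u(t)\rightharpoonup0$ as $t\to1-$, that is, $u\in C_w([0,2];L^2)$. Being weakly continuous and a smooth solution on each side of $t=1$, the field $u$ is a weak solution on $[0,2]$.

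\section{Proof of Theorem~\ref{thm:profile}}

We keep $\uin$, $u$, and $f$ from Section~\ref{sec:mixing}. We will use a standard comparison. Let $\theta$ solve an advection--diffusion equation with diffusivity $\nu$. Let $\bar\theta$ solve the transport equation with the same smooth divergence-free drift, the same source, and the same value at time $a$. Then $d=\theta-\bar\theta$ satisfies $\frac d{dt}\|d\|^2=-2\nu\|\nabla d\|^2-2\nu(\nabla d,\nabla\bar\theta)\le\frac\nu2\|\nabla\bar\theta\|^2$, so
\begin{equation}\label{eq:compare}
\|\theta(t)-\bar\theta(t)\|^2\le\frac\nu2\int_a^t\|\nabla\bar\theta\|^2\,dt',\qquad t\ge a.
\end{equation}

\medskip\noindent
{\bf The family of solutions.}
Let $m>n_0$ be even, so that $w_m$ is horizontal and depends only on $x_2$. Choose $0=y_0<y_1<\dots<y_m=2\pi$ so that the indicator functions $\mathbf 1_j$ of the strips $\{y_{j-1}<x_2<y_j\}$ satisfy
\[
\|\mathbf 1_j\rho_m\|^2=\tfrac1m\|\rho_m\|^2,\qquad j=1,\dots,m.
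\]
For $x_2\in[0,2\pi]$ put $\chi_j(x_2)=\zeta\big(m^4(x_2-y_{j-1})\big)\,\zeta\big(m^4(y_j-x_2)\big)$. This is a smooth function on $\TT$ with $0\le\chi_j\le\mathbf 1_j$. It differs from $\mathbf 1_j$ on a set of measure $O(m^{-4})$, and $\|\chi_j\|_{C^\beta}\lesssim m^{4\beta}$ for $0\le\beta\le3$.

Let $G_m=\{1,1+\frac1m,\dots,2\}$, and recall that $t_m=1-\frac1m$. A \emph{schedule} of level $m$ is a list of times $s_1,\dots,s_m\in\{t_m\}\cup G_m$. The $j$th strip will be sheared at time $s_j$. There are finitely many schedules of level $m$, and we assign to them distinct viscosities $\nu$ with
\begin{equation}\label{eq:nu}
1\le\nu\lambda_m\lambda_{m+1}\le2,\qquad\text{so that}\qquad\nu\lambda_m^2\le2A_m^{-1},\quad\nu\lambda_{m+1}^2\ge A_m .
\end{equation}
These ranges are disjoint for different $m$. We obtain a countable set of viscosities, each of which determines a level and a schedule, and $\nu\to0$ if and only if $m\to\infty$.

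Fix such a $\nu$ and let $\tau=A_m^{-2}\le\frac1{2m}$. On $[0,t_m]$ set $v^\nu=v$ and $h^\nu=h$. On $[t_m,2]$ set
\[
v^\nu=-\p_tW,\qquad h^\nu=0,\qquad\text{where}\quad W(t,x)=\sum_{j=1}^m\zeta\Big(\frac{t-s_j}\tau\Big)\chi_j(x_2)\,w_m(x).
\]
Both $v^\nu$ and $h^\nu$ are smooth on $[0,2]\times\TT^2$, and $v^\nu$ is a shear at each time. Let $\theta^\nu$ be the smooth solution of
\begin{equation}\label{eq:ADE}
\p_t\theta^\nu+v^\nu\cdot\nabla\theta^\nu=\nu\Delta\theta^\nu+h^\nu
\end{equation}
with $\theta^\nu(0)=\rho_{\mathrm{in}}$. Then \eqref{eq:NSE} holds with
\[
u^\nu=(v^\nu,\theta^\nu),\qquad p^\nu=0,\qquad f^\nu=(\p_tv^\nu-\nu\Delta v^\nu,\;h^\nu).
\]

\medskip\noindent
{\bf Convergence of the forces and the solutions.}
The strips are disjoint and $m^4\le N_m$, so
\begin{equation}\label{eq:pulse}
\|v^\nu\|_{C^\beta}+\|\p_tv^\nu\|_{C^\beta}\lesssim\tau^{-2}A_mN_m^{\beta-1}=A_m^5N_m^{\beta-1}\qquad\text{on }[t_m,2],\quad0\le\beta\le3 .
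\end{equation}
Together with \eqref{eq:stage} and $\nu\le2N_m^{-100}$, this shows that $\nu\Delta v^\nu\to0$ in $C([0,2];C^1)$. On $[0,t_m]$ this term is the only difference between $f^\nu$ and $f$. On $[t_m,2]$, both $f$ and $\p_tv^\nu$ tend to zero in $C^\alpha$ uniformly in time for every $\alpha<1$, by \eqref{eq:stage}, \eqref{eq:pulse}, and \eqref{eq:scales}. Hence $f^\nu\to f$ in $C([0,2];C^\alpha)$. Next, \eqref{eq:compare} and \eqref{eq:stage} give
\begin{equation}\label{eq:early}
\sup_{t\le t_m}\|u^\nu(t)-u(t)\|^2=\sup_{t\le t_m}\|\theta^\nu(t)-\rho(t)\|^2\lesssim\nu\lambda_m^2\lesssim A_m^{-1},
\end{equation}
which completes the proof of \eqref{eq:conv}.

On $[t_m,2]$ the norm $\|\theta^\nu\|$ is nonincreasing, so for fixed $k$
\[
|\p_t\hat\theta^\nu(t,k)|\lesssim|k|\|v^\nu\|_{L^\infty}+\nu|k|^2\to0
\]
uniformly on this interval. Also $\hat\theta^\nu(t_m,k)\to0$ by \eqref{eq:early}. Thus every Fourier coefficient of $u^\nu$ tends to zero uniformly on $[t_m,2]$, and the same is true of $u$. With \eqref{eq:early} and the uniform $L^2$ bound, this proves that $u^\nu\to u$ in $C_w([0,2];L^2)$.

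\medskip\noindent
{\bf Dissipation in one strip.}
Let $\theta_j$ solve \eqref{eq:ADE} on $[t_m,2]$, where there is no source, with $\theta_j(t_m)=\chi_j\rho_m$. We claim that
\begin{equation}\label{eq:strip}
\|\theta_j(t)-\mathbf 1_j\rho_m\|\lesssim m^{-2}\quad\text{if }t\le s_j,\qquad\qquad\|\theta_j(t)\|\lesssim m^{-2}\quad\text{if }t\ge s_j+\tfrac1m .
\end{equation}

The solution of the transport equation with the same drift and data is
\[
\bar\theta_j(t,x)=\chi_j(x_2)\,\rho_m\Big(x+\zeta\Big(\frac{t-s_j}\tau\Big)\chi_j(x_2)\,w_m(x)\Big).
\]
By \eqref{eq:upper}, we have $\|\nabla\bar\theta_j\|\lesssim\lambda_m$ for $t\le s_j$, and $\|\nabla\bar\theta_j\|\lesssim A_m\lambda_m$ at all times. So \eqref{eq:compare} yields
\begin{equation}\label{eq:fast}
\|\theta_j(t)-\bar\theta_j(t)\|^2\lesssim\nu\lambda_m^2\,(1+\tau A_m^2)\lesssim A_m^{-1}\lesssim m^{-4}\qquad\text{for }t\le s_j+\tau .
\end{equation}
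For $t\le s_j$ we have $\bar\theta_j=\chi_j\rho_m$. Since $\rho_m$ is bounded and $\chi_j=\mathbf 1_j$ outside a set of measure $O(m^{-4})$, the first half of \eqref{eq:strip} follows.

For the second half we may assume that $s_j<2$. Put $g=\rho_m\circ S_m$. The bounded functions $\bar\theta_j(s_j+\tau)$ and $\chi_jg$ agree wherever $\chi_j=\mathbf 1_j$. Hence $\|\theta_j(s_j+\tau)-\chi_jg\|\lesssim m^{-2}$ by \eqref{eq:fast}. All the times in a schedule are multiples of $\frac1m$, so $v^\nu$ vanishes identically on $[s_j+\tau,s_j+\frac1m]$. Therefore
\[
\|\theta_j(s_j+\tfrac1m)\|\le\|e^{\kappa\Delta}(\chi_jg)\|+O(m^{-2}),\qquad\kappa=\nu\big(\tfrac1m-\tau\big)\ge\frac\nu{2m}.
\]
The operator $e^{\kappa\Delta}$ is convolution with a Gaussian of variance $2\kappa$ in each coordinate, so pointwise
\[
|e^{\kappa\Delta}(\chi_jg)-\chi_je^{\kappa\Delta}g|\le\sqrt{2\kappa}\,\|\chi_j'\|_{L^\infty}\|g\|_{L^\infty}\lesssim\sqrt\nu\,m^4\lesssim m^{-2}.
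\]
Now take $L=A_m^{-1/4}\lambda_{m+1}\ge N_m$. Then $2\kappa L^2\ge A_m^{1/2}/m$ by \eqref{eq:nu}, and \eqref{eq:low} and \eqref{eq:scales} give
\[
\|e^{\kappa\Delta}g\|^2\le\|P_{\le L}g\|^2+e^{-2\kappa L^2}\|g\|^2\lesssim C_0^mA_m^{-1/16}+\exp\big(-A_m^{1/2}/m\big)\lesssim m^{-4}.
\]
Thus $\|\theta_j(s_j+\frac1m)\|\lesssim m^{-2}$. As $\|\theta_j\|$ is nonincreasing, \eqref{eq:strip} is proved.

\medskip\noindent
{\bf Conclusion.}
The difference $\theta^\nu-\sum_j\theta_j$ is $O(1/m)$ in $L^2$ at time $t_m$, by \eqref{eq:early} and \eqref{eq:strip}. It solves \eqref{eq:ADE} without source on $[t_m,2]$, so it stays $O(1/m)$. If $t\in G_m$, then each $j$ falls under one of the two cases in \eqref{eq:strip}. Summing over $j$, we find that $\theta^\nu(t)=\sum_{j:\,s_j\ge t}\mathbf 1_j\rho_m+O(1/m)$ in $L^2$. Hence
\begin{equation}\label{eq:count}
\|\theta^\nu(t)\|^2=\frac{\#\{j:s_j\ge t\}}m\,\|\rho_m\|^2+O(1/m),\qquad t\in G_m .
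\end{equation}

Let $\cE:[1,2]\to[0,1]$ be nonincreasing. For each even $m>n_0$, let $s_j$ be the largest $t\in G_m$ with $\cE(t)\ge j/m$, and let $s_j=t_m$ if there is no such $t$. Denote by $\nu_m$ the viscosity of this schedule. For $t\in G_m$ we have $\#\{j:s_j\ge t\}=\lfloor m\cE(t)\rfloor$. Since $\|\rho_m\|\to1$, it follows from \eqref{eq:count} that
\[
\max_{t\in G_m}\big|\,\|\theta^{\nu_m}(t)\|^2-\cE(t)\big|\to0 .
\]
On $[1,2]$ the function $\|\theta^{\nu_m}\|^2$ is nonincreasing, so it lies between its values at the neighboring points of $G_m$. Moreover, $v^{\nu_m}\to0$ uniformly there by \eqref{eq:pulse}. Hence $E(t)=\cE(t)$ at $t=1$, at $t=2$, and at every point of continuity of $\cE$.

Finally, the strong convergence of $f^\nu$ and the weak convergence of $u^\nu$ give, for $t\in[1,2]$,
\[
\int_0^t(f^\nu,u^\nu)\,dt'\to\int_0^t(f,u)\,dt'=0,
\]
where we used \eqref{eq:limit}. So \eqref{eq:EE} yields $D(t)=1-\cE(t)$ at the same points. \qed

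\section{Proof of Theorem~\ref{thm:main}}

Take the family from Theorem~\ref{thm:profile}. By \eqref{eq:conv}, $E(t)=\|u(t)\|^2$ for $t<1$ along every sequence.

For the first subfamily, choose $\cE(1)=1-e$ and $\cE=0$ on $(1,2]$.

For the second subfamily, choose $\cE(t)=1-e(t-1)$. Then $D(2)=e$, and on $[1,2]$ we have $E=\cE\ge1-e>0=\|u\|^2$, which rules out strong convergence. On $[0,1)$ the function $E=\|u\|^2\ge1$ has the bounded derivative $2(f,u)$, and it tends to $1=E(1)$ as $t\to1-$. Thus $E$ is positive and Lipschitz on $[0,2]$. When $e=0$ we have $D(2)=0$, although $u$ loses all of its energy by \eqref{eq:limit}. \qed

\end{document}
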